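\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\title{\textbf{One-Way Coupling of Informational and Energetic Channels in Dissipative Chaos: From Dissipated Power to Sharp Entropy Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies of the driven Duffing oscillator and pendulum have suggested that friction decouples entropy generation from energy throughput. We prove that the decoupling holds in one direction only, and we determine how the entropy rate $h$ is limited by the mean dissipated power $Q$. Under harmonic forcing of bounded amplitude and arbitrary frequency, every ergodic measure of either system satisfies $h\le CQ\log(e+1/Q)$. Under bounded periodic forcing of arbitrary waveform and period, the bound is $h\le C\sqrt Q\log(e+1/Q)$. For damping at most $1/4$, the first law is sharp up to a constant factor as $Q\to0$, and the second is sharp up to the logarithm. The first is attained by horseshoes near a canard orbit. The square-root rate is attained by strange attractors with physical measures, which for the pendulum lie on the first Shapiro step. The two laws differ because the half-period symmetry of a harmonic drive forbids slow round trips between well and barrier. All results are proved analytically.
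\end{abstract}

\section{Introduction}

A transverse homoclinic orbit gives a driven oscillator a horseshoe and positive topological entropy \cite{Smale,Melnikov}. This criterion says nothing about the power needed to sustain the motion against friction. Hikihara \cite{Hikihara} recently compared the two numerically for the two-well Duffing oscillator and the pendulum. That study uses three tiers: (I) topological entropy, (II) metric entropy, and (III) macroscopic observables such as power and flux. Its parameter scans show horseshoes without observable chaos, and transport without metric entropy. They are interpreted as an orthogonality between an \textit{informational channel} and an \textit{energetic channel}. Quantitative relations between the tiers are left open.

Such examples show that power can be spent without generating entropy. They do not tell us how much entropy a given power can generate. Ruelle's inequality \cite{Ruelle} does not answer this question, because an oscillator resting on its barrier has a positive Lyapunov exponent and dissipates nothing. Existing entropy--dissipation relations concern driven Hamiltonian systems \cite{Capela}, phase-space contraction rates \cite{DasGreen}, or finite-state generators in a heat bath \cite{AC}. Recent work on the two oscillators themselves bounds the entropy from below by finding horseshoes \cite{ChengYang,CLP}. For the pendulum with strong friction, chaos is excluded altogether \cite{Levi,Martins}. We know of no earlier upper bound on the entropy of these systems that vanishes with the dissipated power.

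This paper proves such bounds, uniformly in the drive, and constructs motions showing that their exponents are optimal. Near a well, neighboring orbits contract. Near the barrier they separate, but two of them can change order at most once. We show that a stay of length $\ell$ in either regime generates only $O(\log\ell)$ information. Sustained entropy therefore requires repeated passage between the regimes, and each passage dissipates energy. How little it can dissipate depends on the waveform.

Section~\ref{sec:frontier} defines the two channels and states the results. Section~\ref{sec:general} proves the bound for arbitrary waveforms, and Sec.~\ref{sec:harmonic} proves the sharp law for harmonic forcing. Section~\ref{sec:srb} constructs the low-power strange attractors. Discussion and conclusions follow in Secs.~\ref{sec:discussion} and~\ref{sec:conclusion}. Three technical lemmas are proved in the Appendix.

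\section{The Entropy--Dissipation Frontier}
\label{sec:frontier}

We treat both systems of \cite{Hikihara} in the form
\begin{equation}
\ddot x+k\dot x+g(x)=f(t),\qquad g(x)=x^3-x\quad\text{or}\quad g(x)=-\sin x .
\label{eq:model}
\end{equation}
For the pendulum, $x=\theta-\pi$ is measured from the inverted position. Its phase space is a cylinder, and individual solutions are lifted to the plane. The damping $k>0$ is fixed. The drive is continuous and $T$-periodic, with $|f|\le F_0$. We write $z=(x,\dot x)$ and denote the time-$T$ map by $\cP$. Positive constants $c,C$ may change from line to line. They depend on $k$ and $F_0$, but not otherwise on $f$ or $T$.

Let $V'=g$. The potential has a barrier at $0$ and wells at $\pm x_w$. The derivative $g'$ vanishes at the \textit{critical points} $\pm x_c$, where $|g|$ has a nondegenerate local maximum $F_c$. The triple $(x_w,x_c,F_c)$ is $(1,1/\sqrt3,2/\sqrt{27})$ for the Duffing oscillator. It is $(\pi,\pi/2,1)$ for the pendulum, with positions understood modulo $2\pi$.

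There is a compact, forward-invariant absorbing set that depends only on $k$ and $F_0$. For the pendulum this is immediate. For the Duffing oscillator, the function $E=\frac12(\dot x+\frac k2x)^2+\frac{k^2}8x^2+V(x)$ satisfies
\[
\dot E=-\tfrac k2\bigl(\dot x^2+xg(x)\bigr)+f\,(\dot x+\tfrac k2x)\le -cE+C .
\]
We fix a large such set and call a solution \textit{confined} if it stays within distance $1$ of it. By recurrence, every invariant probability measure is carried by the absorbing set.

\subsection{Tiers I and II: Entropy Rate (Informational Channel)}

For an ergodic $\cP$-invariant probability measure $\mu$, let $h(\mu)=h_\mu(\cP)/T$ be its Kolmogorov--Sinai entropy per unit time. Physical measures give Tier II. By the variational principle, the supremum over the ergodic measures on a compact invariant set gives its topological entropy, which is Tier I. A bound for all $\mu$ thus covers both attractors and chaotic saddles.

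\subsection{Tier III: Dissipated Power (Energetic Channel)}

Let $\langle\cdot\rangle$ be the time average along a $\mu$-typical solution. The mean dissipated power, which equals the mean injected power, is
\[
Q(\mu)=k\langle\dot x^2\rangle=\langle f\dot x\rangle .
\]

\subsection{Quantifying the Coupling}

Define the \textit{frontier}
\[
\cH_{\rm per}(Q)=\sup\{h(\mu):\ f\text{ periodic},\ |f|\le F_0,\ \mu\text{ ergodic},\ Q(\mu)\le Q\}.
\]
Define $\cH_{\rm harm}(Q)$ in the same way, allowing only $f=F\sin\Omega t$ with $0\le F\le F_0$ and $\Omega>0$. Up to a time shift, these are the drives of \cite{Hikihara}. Put
\[
\cL(s)=s\log(e+1/s),\qquad \cL(0)=0 .
\]
This function is increasing, and $\cL(Cs)\le C\cL(s)$ for $C\ge1$.

\begin{theorem}[Arbitrary waveform]\label{thm:general}
For every $k>0$, every periodic drive with $|f|\le F_0$, and every ergodic measure,
\[
h(\mu)\le C\,\cL\bigl(\sqrt{Q(\mu)}\bigr).
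\]
\end{theorem}

\begin{theorem}[Harmonic forcing]\label{thm:harmonic}
For every $k>0$, every harmonic drive with $F\le F_0$, and every ergodic measure,
\[
h(\mu)\le C\,\cL\bigl(Q(\mu)\bigr).
\]
If $k\le1/4$ and $F_0>F_c$, then for all sufficiently small $Q>0$,
\[
c\,Q\log(1/Q)\le\cH_{\rm harm}(Q)\le C\,Q\log(1/Q).
\]
\end{theorem}

\begin{theorem}[Low-power strange attractors]\label{thm:srb}
Let $k\le1/4$ and $F_0\ge2$. For each system there are frequencies $\eps_n\to0$, with $\eps_{n+1}/\eps_n\to1$, and trigonometric-polynomial drives of period $2\pi/\eps_n$ that have ergodic physical Sinai--Ruelle--Bowen (SRB) measures $\mu_n$ with
\[
h(\mu_n)\ge c\,\eps_n,\qquad Q(\mu_n)\le C\eps_n^2 .
\]
Consequently, for all sufficiently small $Q>0$,
\[
c\sqrt Q\le\cH_{\rm per}(Q)\le C\sqrt Q\log(1/Q).
\]
For the pendulum the drive is $k\eps_n+\gamma_n-\cos\eps_nt$, with a constant $\gamma_n=O(e^{-c/\eps_n})$. In that case $\langle\dot x\rangle=\eps_n$ and $Q(\mu_n)=k\eps_n^2+O(e^{-c/\eps_n})$.
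\end{theorem}

The range $k\le1/4$ contains both damping values, $0.1$ and $0.25$, used in \cite{Hikihara}.

\section{Coupling under Arbitrary Periodic Forcing: The Square-Root Law}
\label{sec:general}

\subsection{Monotone and Stable Blocks}

Fix $\kappa=\min(k^2/8,1/2)$, and write $q^\pm=\max(\pm q,0)$.

\paragraph{Monotone Blocks:}
For two real solutions with the same drive, put $u=x_1-x_2$ and $v=e^{kt/2}u$. Then
\begin{equation}
\ddot v=\bigl(k^2/4-\tilde q\bigr)v,\qquad \tilde q=\int_0^1g'(x_2+su)\,ds .
\label{eq:diff}
\end{equation}
On an interval where $\tilde q\le\kappa$, the function $|v|$ is convex, and $u$ has at most one zero unless $u\equiv0$. This is the ordering property behind the absence of chaos under strong friction \cite{Levi}, here used locally. We call a time interval \textit{monotone} for a solution $x$ if $g'(x(t))\le\kappa$ throughout it.

\paragraph{Stable Blocks:}
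We call an interval \textit{$r$-stable} for $x$ if every complex solution that starts within $r$ of $z$ at the left endpoint stays within $1$ of $z$ throughout it. Time is always real. For a confined solution and a small fixed $r$, every interval of length at most $1$ is $r$-stable. Longer intervals are handled by the following estimate.

\begin{lemma}\label{lem:stable}
Let $x_*$ be a confined real function that solves \eqref{eq:model} with residual $\chi(t)$, and suppose $q=g'(x_*)\ge-\kappa$. For a complex solution $x$, put $\xi=x-x_*$ and
\[
Y^2=|\dot\xi+k\xi|^2+|\dot\xi|^2+2q|\xi|^2 .
\]
Then $Y$ is uniformly comparable to $|(\xi,\dot\xi)|$. There are constants $c_0,C_0>0$ such that, while $|\xi|\le1$,
\[
\dot Y\le\bigl[-c_0q^++C_0(q^-+|\dot x_*|+Y)\bigr]Y+C_0|\chi| .
\]
\end{lemma}

\begin{proof}
We have $Y^2=2|\dot\xi+k\xi/2|^2+(k^2/2+2q)|\xi|^2$, which gives comparability. Since $\ddot\xi+k\dot\xi+q\xi=O(|\xi|^2+|\chi|)$,
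\[
\frac{d}{dt}Y^2=-2k\bigl(|\dot\xi|^2+q|\xi|^2\bigr)+2\dot q|\xi|^2+O\bigl(Y^3+Y|\chi|\bigr).
\]
The claim follows from $|q|\le C$ and $|\dot q|\le C|\dot x_*|$.
\end{proof}

Now let $x_*$ be an exact solution and fix a small $\varrho>0$. Suppose that for all $t\in[t_0,t_1]$,
\begin{equation}
q(t)\ge-\kappa,\qquad \int_{t_0}^t\bigl[-c_0q^++C_0(q^-+|\dot x_*|+\varrho)\bigr]\,dt'\le1 .
\label{eq:criterion}
\end{equation}
Then $Y(t_0)<\varrho/e$ implies $Y<\varrho$ throughout, so the interval is $r$-stable with $r=c\varrho$. From now on, \textit{stable} means $r$-stable for some fixed $r=r(k,F_0)$. A \textit{regular block} is a monotone or stable interval.

\subsection{Counting Orbits Block by Block}

Let $z(t,s)$ be the solutions starting on a straight segment with affine parameter $s$. For a real interval $I$, let $D(I)$ be the concentric complex disc of radius $2|I|$. Fix a small $r_0\le r$. We say that $I$ is \textit{tame up to $t_1$} if, for every $t\in[0,t_1]$, the map $z(t,\cdot)$ is holomorphic on $D(I)$ and has image of diameter at most $r_0$. If these diameters are only bounded by a constant, Cauchy's estimate splits $I$ into boundedly many tame intervals.

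\begin{lemma}\label{lem:block}
Let $I$ be tame up to $t_0$, and let $\ell\ge1$ be an integer. The parameters $s\in I$ whose solutions are confined and have $[t_0,t_0+\ell]$ as a regular block can be covered by $C\ell^7$ subintervals that are tame up to $t_0+\ell$.
\end{lemma}

The proof is in Appendix~\ref{app:block}. The count is polynomial in $\ell$, although a monotone block may stretch distances exponentially. Iterating such a subdivision is the reparametrization method of Yomdin \cite{Yomdin}. The passage from a measure to a curve follows Newhouse \cite{Newhouse}.

\begin{proposition}\label{prop:count}
Let $\nu\ge0$ be a continuous increasing function. Suppose that for every confined solution and every integer $n\ge1$, the interval $[0,n]$ splits into at most
\[
C+n\,\nu\Bigl(\frac kn\int_0^n\dot x^2dt\Bigr)
\]
regular blocks. Then every ergodic measure satisfies $h(\mu)\le C\cL\bigl(\nu(Q(\mu))\bigr)$.
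\end{proposition}

\begin{proof}
Assume $h=h(\mu)>0$ and fix $\eta>0$. By Ruelle's inequality the top Lyapunov exponent is positive. The other is negative, since their sum is $-k$.

The Brin--Katok formula \cite{BK} and the ergodic theorem give $\rho\in(0,1)$ and a set $Z$ of positive measure with two properties. For all large $N$, the Bowen balls of length $N$ and radius $3\rho$ centered in $Z$ have measure at most $e^{-(h-\eta)NT}$. Also, the time averages of $k\dot x^2$ converge to $Q(\mu)$ uniformly on $Z$. By Pesin's stable manifold theorem \cite{Pesin}, we may shrink $Z$ so that its local stable curves all cross one straight segment. We may also require the orbits of the crossing points to stay within $\rho$ of the original orbits and to approach them at a uniform exponential rate.

Slide a maximal $(N,3\rho)$-separated subset of $Z$ along these curves, and put $n=\lceil NT\rceil$. This gives at least $\mu(Z)e^{(h-\eta)NT}$ confined solutions that start on the segment and are $\rho$-separated during $[0,n]$. For large $n$, each has a partition of $[0,n]$ into at most $m=\lceil C+n\nu(Q(\mu)+\eta)\rceil$ regular blocks.

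Replace each cut by its floor and ceiling. Every new block either has length $1$ or is an old block shortened by less than $1$ at each end. After decreasing $r$ by a constant factor, we therefore have at most $m'=\min(2m,n)$ regular blocks with integer endpoints. The number of such partitions is at most $\sum_{j\le m'}\binom nj\le(en/m')^{m'}$.

Fix a partition with lengths $\ell_1,\dots,\ell_j$. Applying Lemma~\ref{lem:block} to its blocks in turn multiplies the initial number of tame intervals by at most
\[
\prod_iC\ell_i^7\le C^j(n/j)^{7j}\le C^{m'}(en/m')^{7m'} .
\]
By Cauchy's estimate, an interval that is tame up to $n$ contains $O(1/\rho)$ separated points. The total number of such points is thus at most $\exp\bigl(Cn\cL(m/n)\bigr)$, up to a factor independent of $n$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{From Block Counts to Dissipated Power}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
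Choose $\delta\le1/C_0$ so that moving $x$ by $\delta$ in the confined region changes $g'$ by at most $\kappa/2$. Cut $[0,n]$ each time $\int|\dot x|\,dt$ increases by $\delta$. A piece that is not monotone has $g'(x)\ge\kappa/2$ throughout. It is then stable, by \eqref{eq:criterion} with $\varrho\le c_0\kappa/(2C_0)$. The number of pieces is at most
\[
1+\frac1\delta\int_0^n|\dot x|\,dt\le1+\frac n\delta\Bigl(\frac1n\int_0^n\dot x^2dt\Bigr)^{1/2}.
\]
Apply Proposition~\ref{prop:count} with $\nu(Q)=C\sqrt Q$.
\end{proof}

\section{The Sharp Law under Harmonic Forcing: Symmetry and Spiral Horseshoes}
\label{sec:harmonic}

In this section $f=F\sin\Omega t$. Since $g$ is odd, the transformation
\begin{equation}
x(t)\longmapsto-x(t+T/2)
\label{eq:symmetry}
\end{equation}
takes solutions to solutions.

\subsection{Exclusion of Slow Round Trips (Upper Bound)}

\begin{lemma}\label{lem:quiet}
There is $e_0=e_0(k,F_0)>0$ such that any interval on which a confined solution has $\int\dot x^2dt\le e_0$ splits into at most $C$ regular blocks, whatever its length.
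\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and set aside a unit block at each end of the interval. Since $|\ddot x|\le C$, a small $e_0$ makes $\dot x$ uniformly small. Averaging \eqref{eq:model} over $[t-\frac12,t+\frac12]$ then gives
\begin{equation}
|\dot x|\le\eta,\qquad |g(x(t))-\bar F\sin\Omega t|\le\eta,\qquad \bar F=F\,\frac{\sin(\Omega/2)}{\Omega/2}.
\label{eq:quasi}
\end{equation}
We call the intervals $[jT/2,(j+1)T/2]$ \textit{cells}, and write $q=g'(x)$.

\textit{Any part of one cell splits into boundedly many regular blocks.}
Cut when $q$ reaches $\kappa$ and $\kappa/2$ alternately. Each piece has $q\le\kappa$ or $q\ge\kappa/2$ throughout. In the second case it is stable by \eqref{eq:criterion}. Each passage between the two levels changes $g(x)$ by a fixed positive amount. By \eqref{eq:quasi} there are boundedly many passages, because $\bar F\sin\Omega t$ has variation at most $2F_0$ on a cell.

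\textit{A run of cells with no change of state is one regular block.}
At an endpoint of a cell, $|g(x)|\le\eta$. So $x$ is near a well (state $\mathsf S$) or near a barrier (state $\mathsf U$). Within a cell, let $W$ be the interval, possibly empty, on which $|\bar F\sin\Omega t|\ge F_c-\eta$. A critical point can be visited only during $W$. If one is visited, then $|g(x)|\ge F_c-2\eta$ keeps $x$ within $C\sqrt\eta$ of that point throughout $W$.

Hence $q\le C\sqrt\eta$ on a $\mathsf{UU}$ cell, and a run of such cells is monotone. Likewise $q\ge-C\sqrt\eta$ on an $\mathsf{SS}$ cell. By \eqref{eq:quasi}, an $\mathsf{SS}$ cell also begins with an interval of length $c_1T$ on which $q\ge1/2$, where $c_1>0$ is independent of $\eta$. On that interval the integrand in \eqref{eq:criterion} is at most $-c_0/4$. The rest of the cell contributes at most $C(\sqrt\eta+\varrho)T$. For small $\eta$ and $\varrho$, a run of $\mathsf{SS}$ cells therefore satisfies \eqref{eq:criterion}.

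\textit{An $\mathsf{SU}$ cell and a $\mathsf{US}$ cell cannot both occur.}
Otherwise, using \eqref{eq:symmetry}, we obtain solutions $x_1$ of type $\mathsf{SU}$ and $x_2$ of type $\mathsf{US}$ on the same cell, both satisfying \eqref{eq:quasi}. The sign of $\bar F\sin\Omega t$ determines which critical point they visit. After a shift by a multiple of $2\pi$ in the case of the pendulum, it is the same point $x^\circ$. Before $W$ the two solutions lie on opposite sides of $x^\circ$, and after $W$ they have exchanged sides. So $u=x_1-x_2$ changes sign.

We claim that $\tilde q\le\kappa$ in \eqref{eq:diff} on the whole cell. This is clear when both solutions are in the component of $\{g'\le\kappa\}$ containing $x^\circ$, which is the case during $W$. At any other time they lie on opposite sides of $x^\circ$, so $|u|\ge c$. Then $|\tilde q|=|g(x_1)-g(x_2)|/|u|\le2\eta/c$, which proves the claim.

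Thus $|v|$ is convex. At the start of the cell, $|u|\ge1/2$ and $|\dot u|\le2\eta$, so $|v|$ is increasing there if $\eta<k/8$. It can therefore never vanish, a contradiction.

The state consequently changes at most once. The interval consists of at most two runs, one mixed cell, two partial cells and two unit blocks.
\end{proof}

Cut $[0,n]$ each time $\int\dot x^2dt$ increases by $e_0$. By Lemma~\ref{lem:quiet}, Proposition~\ref{prop:count} applies with $\nu(Q)=CQ$. This proves the upper bounds in Theorem~\ref{thm:harmonic}.

\subsection{Slow Passage from Well to Barrier}

A slow passage in one direction remains possible. Write $\Omega=\eps$ and $\tau=\eps t$. All $o(1)$ terms refer to $\eps\to0$. On $[0,\pi]$, the equation $g(X)=F_c\sin\tau$ has the solution
\[
X(\tau)=\frac2{\sqrt3}\sin\frac{\tau-\pi}3\quad\text{(Duffing)},\qquad X(\tau)=\tau-\pi\quad\text{(pendulum)},
\]
which increases from $-x_w$ to $0$. The function $q_0=g'(X)$ equals $\cos\tau/\cos\frac{\pi-\tau}3$ and $\cos\tau$, respectively. In both cases it has the sign of $\cos\tau$, and $|q_0|\ge|\cos\tau|$.

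\begin{lemma}\label{lem:canard}
For all small $\eps$ there are an amplitude $F=F_c+o(1)$ and a solution $x_*$ such that $z_*(t)=(X(\eps t),0)+o(1)$ uniformly on $[0,T/2]$.
\end{lemma}

This orbit is a canard in the sense of \cite{canard}. We also need a weak form of the classical WKB estimates.

\begin{lemma}\label{lem:wkb}
Let $\ddot v=p(t)v$, where $p(t)=p_0(\eps t)+o(1)$ uniformly and $p_0$ is continuous on a compact interval. Put $\sigma=\sqrt{p_0^+}$ and $\mathbf v=(v,\dot v)\ne0$. Between slow times $\tau'<\tau''$, the following hold uniformly over real solutions.
\begin{enumerate}
\item[(i)] The change in $\log|\mathbf v|$ has modulus at most $\eps^{-1}\bigl(\int_{\tau'}^{\tau''}\sigma+o(1)\bigr)$.
\item[(ii)] The vector $\mathbf v$ turns clockwise through the angle $\eps^{-1}\bigl(\int_{\tau'}^{\tau''}\sqrt{p_0^-}+o(1)\bigr)$.
\item[(iii)] If $p_0>0$ on the fixed interval $[\tau',\tau'']$ and $v\dot v\ge0$ at $\tau'$, then $\dot v/v=\sigma+o(1)$ locally uniformly on $(\tau',\tau'']$. In particular, $|\mathbf v|$ grows at the maximal rate allowed by (i). The time-reversed statement also holds.
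\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:canard} and~\ref{app:wkb}.

\subsection{Horseshoes with Many Symbols (Lower Bound)}

Let $k\le1/4$, and take $F$ and $x_*$ from Lemma~\ref{lem:canard}. We use a shooting argument; compare \cite{AH}. An orbit falls from the barrier into a well and spirals around $x_*$. If it has a suitable phase, it then follows $x_*$ back to the barrier. The time of the fall selects among order $1/\eps$ winding numbers, while the dissipated energy stays bounded.

\paragraph{Choice of Constants:}
Take $\tau_1>\pi/2$ so close to $\pi/2$ that $q_0>-\kappa$ on $[0,\tau_1]$ and
\begin{gather}
\int_{\tau'}^{\tau}(-c_0q_0^++C_0q_0^-)\le-c(\tau-\tau')\qquad(0\le\tau'\le1,\ \tau'\le\tau\le\tau_1),\label{eq:capture}\\
\sin\tau_1-(\tau_1-\pi/2)>3k\pi/4 .\label{eq:gain}
\end{gather}
The last condition can be met because $3\pi/16<1$. By \eqref{eq:capture} and Lemma~\ref{lem:stable}, there is a fixed \textit{capture distance}: a solution that is this close to $z_*$ at a slow time in $[0,1]$ approaches $z_*$ exponentially until $\tau_1$.

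Next take a small $\delta>0$ such that
\begin{equation}
g'(x)<\min\{0,\ q_0(\tau)+k^2/4\}\qquad\text{for }|x-X(\tau)|\le3\delta,\ \tau\in[\tau_1,\pi].
\label{eq:tube}
\end{equation}
Finally take $\tau_0\in(0,1/2]$ with $|X(\pi-\tau_0)|\le\delta/4$. The \textit{frozen equation} at $\tau$ is \eqref{eq:model} with the constant drive $F_c\sin\tau$. For $\tau\in[0,\tau_0]$ it has a saddle in $[-\delta/4,0]$.

A \textit{crossing family} is a continuous family $x_s$, $s\in[0,1]$, of solutions in the absorbing set such that
\[
|x_s|\le3\delta\ \text{ on }[-\eps^{-1/2},0],\qquad |x_s(0)|\le\delta,\qquad x_0(0)=-\delta,\quad x_1(0)=\delta .
\]
We show that every crossing family has $M\ge c/\eps$ disjoint subfamilies that \eqref{eq:symmetry} turns into crossing families.

\paragraph{Falling and Winding:}
Let $t_e(s)$ be the first time $t\ge0$ with $|x_s|=\delta$, capped at $\tau_0/\eps$. Consider solutions with $|x_s(t_e)|=\delta$, translated in time by $t_e$. Any limit of these as $\eps\to0$ solves a frozen equation and stays in $|x|\le3\delta$ in the past. It is therefore a branch of the unstable manifold of the frozen saddle, and it crosses $|x|=\delta$ outward with nonzero speed. The left branch has energy below that of the saddle and converges to the left well. For the pendulum this uses $f\ge0$, which makes the next barrier on the left no lower.

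By compactness, for small $\eps$ all exits are transverse, so $t_e$ is continuous. Moreover, each solution that exits on the left reaches the capture distance within a time bounded independently of $\eps$. Let $s_1$ be the first parameter with $t_e=\tau_0/\eps$. By continuity, $x_s(t_e)=-\delta$ for all $s\in[0,s_1]$.

For these parameters put $u=x_s-x_*$ and $v=e^{kt/2}u$. Let $\vartheta(s)$ be the clockwise angle of $\mathbf v$ at $\tau_1$, continued from an initial value in $(-\pi/2,\pi/2)$. Up to $t_e$ we have $u\ge1/2$, so the angle stays bounded. During the next $\eps^{-1/2}$ time units, both the angle and $\log|\mathbf v|$ change by $O(\eps^{-1/2})$. From then until $\tau_1$ we have $u=o(1)$, and Lemma~\ref{lem:wkb} applies to \eqref{eq:diff} with $p_0=k^2/4-q_0$. Hence
\[
\vartheta(0)-\vartheta(s_1)=\frac1\eps\Bigl(\int_0^{\tau_0}\sqrt{q_0-k^2/4}\,d\tau+o(1)\Bigr).
\]
Since $\sigma\le k/2$ on $[0,\pi/2]$ and $\sigma\le1$ on $[\pi/2,\tau_1]$, we also obtain
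\begin{equation}
\eps\log|\mathbf v(\tau_1/\eps)|\ge-k\pi/4-(\tau_1-\pi/2)-o(1).
\label{eq:loss}
\end{equation}
There are thus $M\ge c/\eps$ disjoint parameter intervals that $\vartheta$ maps onto distinct intervals $[2\pi j,2\pi j+\pi]$, with endpoints going to endpoints. The two end members of each interval have $\dot v=0$ at $\tau_1$, with opposite signs of $v$.

\paragraph{Return to the Barrier:}
After $\tau_1$, and while $|u|\le2\delta$, condition \eqref{eq:tube} gives $k^2/4-\tilde q\ge|q_0|$. An end member therefore keeps its sign, and $|v|$ dominates the solution of $\ddot v=|q_0|v$ with the same data. Suppose it stayed in this tube until $T/2$. Then Lemma~\ref{lem:wkb}(iii) and \eqref{eq:loss} would give
\[
\eps\log|u(T/2)|\ge\int_{\tau_1}^\pi\sqrt{|q_0|}\,d\tau-\frac{3k\pi}4-\Bigl(\tau_1-\frac\pi2\Bigr)-o(1).
\]
The integral is at least $\sin\tau_1$, so the right side is positive by \eqref{eq:gain}. This contradicts $|u|\le2\delta$. The two end members therefore leave through opposite sides of the tube.

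Every first contact with $|u|=2\delta$ is transverse. Indeed, $\tilde q<0$, so $\dot u=0$ would make the contact a strict local minimum of $|u|$. The value of $u$ at the first contact, or at $T/2$ if there is none, is thus continuous in $s$. It runs from one of $\pm2\delta$ to the other. As $x_*(T/2)=o(1)$, some subinterval of solutions stays in the tube while $x_s(T/2)$ runs across $[-\delta,\delta]$. After \eqref{eq:symmetry} and a reparametrization, this is a crossing family.

The same argument, applied to the data $|u|\le\delta$, $\dot v=0$ at $\tau_1$, supplies a first crossing family.

\paragraph{Entropy and Power:}
Let $\mathcal R$ be the map of the plane induced by \eqref{eq:symmetry}, so that $\mathcal R^2=\cP$. Iterating the construction gives nested compact parameter intervals. Their intersections give solutions in the compact set
\[
K=\{z(0):|z(t)|\le C\text{ for all }t\ge0\},\qquad \mathcal R(K)\subset K,
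\]
where $C$ is independent of $\eps$. For fixed $\eps$, the angle $\vartheta$ is a uniformly continuous function of the initial point on the part of the absorbing set where $|x|\le\delta$. Different subfamilies have angles differing by at least $\pi$, so they are a fixed positive distance apart. Hence $K$ contains $M^N$ orbits that are separated during $N$ iterations, and $h_{\rm top}(\cP|_K)\ge2\log M$.

The variational principle gives an ergodic measure on $K$ with $h(\mu)\ge c\,\eps\log(1/\eps)$. Since $x$ is bounded, integration by parts gives
\[
Q(\mu)=\langle f\dot x\rangle=-\langle\dot fx\rangle\le C\eps .
\]
For the pendulum, the projection of $K$ to the cylinder is finite-to-one and preserves entropy. Given a small $Q$, take $\eps=Q/C$. This completes the proof of Theorem~\ref{thm:harmonic}. \qed

\section{Observable Chaos at Low Power: Strange Attractors on a Shapiro Step}
\label{sec:srb}

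We now prove Theorem~\ref{thm:srb}, using drives without the symmetry \eqref{eq:symmetry}. Redefine
\[
X(\tau)=\frac{1+\frac12\sin\tau}{\sqrt3}\quad\text{(Duffing)},\qquad X(\tau)=\tau+\frac\pi2\quad\text{(pendulum)} .
\]
Then $x_*(t)=X(\eps t)$ is an exact solution for the drive $f_*=\eps^2X''+k\eps X'+g(X)$, of period $T=2\pi/\eps$. This drive is a trigonometric polynomial, equal to $k\eps-\cos\eps t$ for the pendulum. We take $f=f_*+\gamma$ with a small constant $\gamma$. We shall rescale $\cP$ near $z_*$ to a H\'enon-like family, as is done near homoclinic tangencies in \cite{MV}.

The notation $a\lesssim b$ means $|a|\le e^{o(1/\eps)}|b|$ uniformly, and $a\doteq b$ means that both $a\lesssim b$ and $b\lesssim a$. Factors of $T$ are absorbed by this notation.

\subsection{Linear Stretching and Rotation}

The function $q_0=g'(X)$ is $\sin\tau+\frac14\sin^2\tau$ or $\sin\tau$. Put $p_0=k^2/4-q_0$ and $\sigma=\sqrt{p_0^+}$. Within $[0,2\pi]$, the function $p_0$ is negative exactly on an interval $(\tau_a,\pi-\tau_a)$. Define
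\[
A(\tau)=\int_0^{\pi/2}\sigma-\Bigl|\int_{\pi/2}^\tau\sigma\Bigr|,\qquad
\Phi=e^{-kt/2+A(\eps t)/\eps},\qquad \Psi=e^{-kt/2-A(\eps t)/\eps}.
\]
We have $\sigma\le k/2$ on $[0,\pi]$, $\sigma\ge k/2$ on $[\pi,2\pi]$, and $A(\pi)=0$. The following facts on $[0,T]$ are direct consequences.

\begin{itemize}
\item $\Phi$ decreases from $1$, and $\Psi/\Phi$ is first nonincreasing and then nondecreasing.
\item $\Psi$ has its unique minimum $e^{-k\pi/(2\eps)}$ at $\tau=\pi$. Its maximum is $\Lambda=\Psi(T)=e^{G/\eps}$, where $G=\int_\pi^{2\pi}\sigma-k\pi\ge\sqrt3-\pi/4>0$. Here we used $\sigma^2\ge\frac34|\sin\tau|$ on $[\pi,2\pi]$.
\item $\Phi^2/\Psi$ has a unique maximum $e^{G'/\eps}$, with $G'>0$. It occurs at the point $\tau_*\in(0,\tau_a)$ where $\sigma=k/6$, and $g''(X(\tau_*))\ne0$.
\end{itemize}

Consider Hill's equation $\ddot v=p_0(\eps t)v$. Its mean rotation angle per period is continuous in $\eps$. By Lemma~\ref{lem:wkb}(ii), it is asymptotic to a positive multiple of $1/\eps$. For large $n$, choose $\eps=\eps_n$ where the angle equals $(n+\frac12)\pi$. Then $\eps_{n+1}/\eps_n\to1$. The monodromy has trace zero and determinant one, so every solution satisfies $v(t+2T)=-v(t)$.

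Let $v_0$ have data $(1,0)$ at $\tau_a$. Where $p_0>0$, the product $v_0\dot v_0$ is increasing, so it is negative on $(-\pi-\tau_a,\tau_a)$. By Lemma~\ref{lem:wkb}(i) and (iii),
\begin{equation}
|\mathbf v_0|\doteq\exp\Bigl(\frac1\eps\Bigl|\int_{\pi/2}^\tau\sigma\Bigr|\Bigr)
\label{eq:envelope}
\end{equation}
on $[-3\pi/2,\pi/2]$. The norms at $-3\pi/2$ and $5\pi/2$ are equal. So the growth on $[\pi/2,5\pi/2]$ is also the largest allowed by (i), and \eqref{eq:envelope} holds there too. The envelope extends with period $4\pi$.

Where $p_0>0$, the derivative of $|\mathbf v_0|^2$ has the sign of $v_0\dot v_0$. Part (iii) therefore gives $\dot v_0/v_0=\pm\sigma+o(1)$ locally uniformly on $\{p_0>0\}$, the sign being that of the slope of the envelope.

Now set
\[
\psi(t)=e^{-kt/2-A(\pi/2)/\eps}\,v_0(t),\qquad \phi(t)=\psi(t+T)/\Lambda .
\]
Both solve $\ddot\xi+k\dot\xi+q_0\xi=0$. Since $\Phi(T)=e^{-kT}/\Lambda$,
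\begin{equation}
\psi(t+T)=\Lambda\phi(t),\qquad \phi(t+T)=-\Phi(T)\psi(t).
\label{eq:swap}
\end{equation}
On $[0,T]$ we have $|(\phi,\dot\phi)|\doteq\Phi$ and $|(\psi,\dot\psi)|\doteq\Psi$. At $t=0$, the logarithmic derivatives of $\phi$ and $\psi$ are $o(1)$ and $-k+o(1)$. So the Wronskian satisfies $\mathcal W=\phi\dot\psi-\dot\phi\psi\doteq e^{-kt}=\Phi\Psi$.

Near $\tau_*$ and near $\pi$, the function $\phi$ has constant sign and $\phi\doteq\Phi$. These neighborhoods dominate the following two integrals exponentially, and no cancellation occurs within them:
\begin{equation}
B_2=-\frac12\int_0^T\frac{g''(x_*)\phi^3}{\mathcal W}\,dt\doteq e^{G'/\eps},\qquad
B_0=\int_0^T\frac{\phi}{\mathcal W}\,dt\doteq e^{k\pi/(2\eps)} .
\label{eq:B}
\end{equation}

\subsection{Nonlinear Folding}

Write $\xi=x-x_*=\alpha\phi+\beta\psi$, with $\dot\xi=\alpha\dot\phi+\beta\dot\psi$. Variation of constants gives
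\[
\dot\alpha=-\psi N/\mathcal W,\qquad \dot\beta=\phi N/\mathcal W,\qquad N=\gamma-\tfrac12g''(x_*)\xi^2+O(\xi^3).
\]
Introduce the exponentially small scales $\rho=1/(\Lambda B_2)$ and $\rho'=\rho/\Lambda=B_2\rho^2$. Put
\[
\alpha(0)=\rho\,\mathsf x,\qquad \beta(0)=\rho'\,\mathsf y,\qquad \gamma=\rho'a/B_0,
\]
where $\mathsf x,\mathsf y,a$ are complex numbers of modulus at most $5$. In estimates, $\rho,\rho',\gamma$ stand for their absolute values. The facts listed above give
\begin{equation}
\rho'\Psi\le\rho,\qquad \rho^2\Phi^2\lesssim\rho'\Psi,\qquad \gamma\lesssim\rho'\Psi,\qquad
\max_{[0,t]}\frac\Psi\Phi\le1+\frac{\Psi(t)}{\Phi(t)} .
\label{eq:scales}
\end{equation}
Suppose that $N\lesssim\gamma+\rho^2\Phi^2+\omega\rho'\Psi$ on $[0,t]$, for some $\omega\le1$. Integrating $\dot\beta\lesssim N/\Psi$ and $\dot\alpha\lesssim N/\Phi$ then yields
\begin{equation}
\beta\lesssim\rho',\qquad (\alpha-\alpha(0))\,\Phi\lesssim\gamma+\rho^2\Phi+\omega\rho'(\Phi+\Psi).
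\label{eq:boot}
\end{equation}

Let $\xi_1=\xi-\alpha(0)\phi$. The inequality $|\xi_1|\le\rho\Phi+\rho^{-1/2}\rho'\Psi$ holds strictly at $t=0$. While it holds, $\xi$ is small and \eqref{eq:boot} applies with $\omega=1$. This gives $\xi_1\lesssim(\rho^2+\rho')\Phi+\rho'\Psi$, which improves the assumed inequality by an exponential factor. By continuity, both hold on all of $[0,T]$.

It follows that $\xi\lesssim\rho\Phi+\rho'\Psi$, so \eqref{eq:boot} applies with $\omega=\rho$. We conclude that
\begin{equation}
\xi_1\lesssim\rho^2\Phi+\rho'\Psi,\qquad |(\xi,\dot\xi)|\lesssim\rho .
\label{eq:close}
\end{equation}
By \eqref{eq:scales} and \eqref{eq:close},
\[
N-\gamma+\tfrac12g''(x_*)\alpha(0)^2\phi^2\lesssim\rho\Phi|\xi_1|+|\xi_1|^2+\rho^3\Phi^3\lesssim\rho\rho'\Psi .
\]
Integrating $\dot\beta$ and using \eqref{eq:B}, we find $\beta(T)=\rho'\bigl(\mathsf y+a+\mathsf x^2+O(e^{-c/\eps})\bigr)$.

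By \eqref{eq:swap}, the coordinates at the start of the next period are $\mathsf x'=\beta(T)/\rho'$ and $\mathsf y'=-\Phi(T)\alpha(T)/\rho'$. From \eqref{eq:boot} with $\omega=\rho$,
\[
\mathsf y'\lesssim\frac{\rho\Phi(T)+\gamma+\rho\rho'\Lambda}{\rho'}\lesssim e^{-kT}+e^{-k\pi/(2\eps)}+e^{-G'/\eps}.
\]
In these coordinates, therefore,
\begin{equation}
\cP(\mathsf x,\mathsf y)=(\mathsf x^2+\mathsf y+a,\ 0)+O(e^{-c/\eps}).
\label{eq:henon}
\end{equation}
The error is holomorphic in $(\mathsf x,\mathsf y,a)$. By Cauchy's estimate, it is also exponentially small in the $C^2$ norm on $[-4,4]^3$. The Jacobian of $\cP$ is $e^{-kT}$.

\subsection{Physical Measures and Transport}

We use Berger's version \cite{Berger1,Berger2} of the Benedicks--Carleson theorem \cite{BC}. It provides constants $a_0>-2$ and $b,m>0$ with the following property. Consider a family of diffeomorphisms of the form $(\mathsf x^2+\mathsf y+a,0)+B(\mathsf x,\mathsf y,a)$ on $[-3,3]^2$, whose Jacobian and whose perturbation $B$, in the $C^2$ norm, are smaller than $b$. Then for a positive-measure set of $a\in[-2,a_0]$, the map has an ergodic physical SRB measure in that square, with a Lyapunov exponent greater than $m$. The uniform lower bound on the exponent is proved in \cite{Berger2}.

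For large $n$ this applies to \eqref{eq:henon}. Choose such a parameter $a$, and let $\mu_n$ be the measure. The entropy of an SRB measure equals its positive exponent \cite{LS}, so $h(\mu_n)\ge m\eps_n/(2\pi)$. By \eqref{eq:close}, its orbits stay exponentially close to $z_*$ for all time. Hence
\[
Q(\mu_n)=k\eps_n^2\,\frac1{2\pi}\int_0^{2\pi}X'(\tau)^2d\tau+O(e^{-c/\eps_n}).
\]
For the pendulum, $X'=1$ and $x-\eps_nt$ is bounded, so $\langle\dot x\rangle=\eps_n$. Finally, $\eps_{n+1}/\eps_n\to1$ gives $\cH_{\rm per}(Q)\ge c\sqrt Q$ for every small $Q$. Together with Theorem~\ref{thm:general}, this proves Theorem~\ref{thm:srb}. \qed

\section{Discussion: Physical Meaning and Limitations}
\label{sec:discussion}

\subsection{One-Way Coupling vs.\ Orthogonality}

The periodic running states emphasized in \cite{Hikihara} dissipate power at zero entropy, and our results are consistent with them. In the other direction the channels are coupled. Inverting Theorems~\ref{thm:general} and~\ref{thm:harmonic}, an entropy rate $h>0$ requires
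\[
Q\ge\frac{c\,h}{\log(e+1/h)}\quad\text{(harmonic drive)},\qquad
Q\ge\frac{c\,h^2}{\log^2(e+1/h)}\quad\text{(any periodic drive)} .
\]
For an SRB measure, the same inequalities hold with the top Lyapunov exponent in place of $h$.

The choice of Tier III observable matters. For the attractors of Theorem~\ref{thm:srb}, the stroboscopic variance used in \cite{Hikihara} is $O(e^{-c/\eps})$, while $h\ge c\eps$. No positive power of that variance can therefore bound the entropy uniformly over periodic drives.

\subsection{Waveform Symmetry and the Cost of Information}

For the attractors of Theorem~\ref{thm:srb}, the energy per unit of entropy is $Q/h=O(h)$. Dissipation per step that vanishes in proportion to the speed is familiar from reversible computation \cite{Bennett}. Here it occurs in deterministic chaos at fixed friction. Under a harmonic drive, $Q/h$ can fall only logarithmically.

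A very small bias separates the two laws. At power of order $\eps^2$, the unbiased pendulum has entropy $O(\eps^2\log(1/\eps))$. A constant torque close to $k\eps$ allows entropy of order $\eps$ at that power. Moreover, every motion with mean velocity $\eps$ has $Q\ge k\eps^2$, by the Cauchy--Schwarz inequality. The chaotic Shapiro state exceeds this minimum by an exponentially small amount.

\subsection{Remaining Questions}

We have not determined whether the logarithm in Theorem~\ref{thm:general} is needed. The measures that attain the harmonic law are not shown to be physical. The upper bounds hold for every $k>0$, whereas the matching constructions are proved for $k\le1/4$. The constants depend on the damping and have not been evaluated.

\section{Conclusion}
\label{sec:conclusion}

In the driven Duffing oscillator and pendulum, the dissipated power bounds the entropy of every ergodic motion, uniformly over bounded periodic drives. For damping at most $1/4$ and small $Q$, the largest entropy rate under harmonic forcing has exact order $Q\log(1/Q)$. With a free choice of waveform it is $Q^{1/2+o(1)}$, and physical measures attain this exponent. The decoupling observed numerically thus runs in one direction: energy can flow without generating entropy, but a given entropy rate requires a minimum power.

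\appendix
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\section*{Appendix: Detailed Estimates}
\setcounter{subsection}{0}

\subsection{Polynomial Complexity of a Regular Block}
\label{app:block}

We prove Lemma~\ref{lem:block}, translating the block to $[0,\ell]$. If the block is stable for some $s\in I$, then $z(t,\cdot)$ is holomorphic on $D(I)$ with image of diameter at most $2$. A bounded subdivision then suffices. It remains to cover the parameters for which the block is monotone. For small $r_0$, their solutions all lie in one component $J$ of $\{g'\le\kappa\}$, which is a compact interval.

\paragraph{Grouping the Solutions:}
Let $\eta=c_2/\ell$, with $c_2$ small. Take a grid of points $(j,y)$, where $j=0,\dots,\ell$ and $y\in J$ has spacing $\eta$. It has $n_0\le C\ell^2$ points. Associate with each solution the subset $\{(j,y):y<x(j)\}$.

These subsets cannot realize all eight patterns on any three grid points. If two of the points have the same time, the upper cannot be included without the lower. If the three times are distinct, the two alternating patterns would give two solutions that cross twice, contrary to \eqref{eq:diff}. By the Sauer--Shelah lemma \cite{Sauer}, there are at most $1+n_0+\binom{n_0}2\le C\ell^4$ subsets.

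Two solutions with the same subset have $|u|\le\eta$ at integer times. Convexity of $|v|$ gives $|u|\le e^{k/2}\eta$ throughout. The mean value theorem and the linear equation for $u$ then give $|\dot u|\le C\eta$. It suffices to cover each such class by $C\ell^3$ tame intervals. Fix a class and a member $x_*$, and put $q=g'(x_*)\in[-1,\kappa]$. In the estimates below, constants multiplying $\eta$ do not depend on $c_2$.

\paragraph{A Holomorphic Test for Staying Close:}
Put $m_0=k/\sqrt8$ and $m_1=\sqrt{k^2/4+1}$. The equation $\dot y=k^2/4-q-y^2$ preserves $[m_0,m_1]$ forward in time and $[-m_1,-m_0]$ backward in time. So $\dot a+a^2+ka+q=0$ has bounded solutions $a_1,a_2$ on $[0,\ell]$ with
\[
a_1\ge-k/2+m_0,\qquad a_2\le-k/2-m_0 .
\]
Write $x-x_*=w_1+w_2$ and $\dot x-\dot x_*=a_1w_1+a_2w_2$. This change of variables and its inverse are uniformly bounded. It gives
\[
\dot w=\operatorname{diag}(a_1,a_2)\,w+R(t,w),
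\]
where $R$ is holomorphic in $w$, $R(t,0)=0$, and $|D_wR|\le C|w|$ for $|w|\le1$.

Fix a small $r_1>0$. For complex $|\omega|\le r_1$, consider
\[
y_1(t)=-\int_t^\ell e^{-\int_t^{t'}a_1}R_1(t',y)\,dt',\qquad
y_2(t)=e^{\int_0^ta_2}\omega+\int_0^te^{\int_{t'}^ta_2}R_2(t',y)\,dt' .
\]
In the norm $\sup_te^{kt/2}|y(t)|$, the right side is a contraction on the ball of radius $2r_1$, with constant $Cr_1/m_0$. We obtain solutions $y^\omega$, holomorphic in $\omega$, with $|y^\omega(t)|\le2|\omega|e^{-kt/2}$.

For a general solution $w$, put $\omega=w_2(0)$, $\Delta=w_1(0)-y_1^\omega(0)$ and $d=w-y^\omega$. Let $U(t)=\exp\int_0^ta_1$. Then $d/U$ starts at $(\Delta,0)$ and solves a linear equation with matrix
\[
\operatorname{diag}(0,a_2-a_1)+O(|y^\omega|+|d|).
\]
As long as $|d|\le r_1/\ell$, the last term has integral at most $Cr_1$. Since $a_2<a_1$, Gronwall's inequality then gives
\begin{equation}
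\tfrac12|\Delta|\,U(t)\le|d(t)|\le\tfrac32|\Delta|\,U(t).
\label{eq:dist}
\end{equation}
Define $\Gamma=(\omega,\ \Delta\max_tU)$. For small $r_0$, this is a holomorphic function of $s\in D(I)$, with $|\Gamma|\le e^{C\ell}$. For small $c_2$, estimate \eqref{eq:dist} has two consequences.
\begin{enumerate}
\item[(a)] Every member of the class has $|\Gamma|\le C_1\eta$, for a constant $C_1$.
\item[(b)] A complex solution with $|\Gamma|\le200C_1\eta$ exists on $[0,\ell]$ and stays within $C\eta$ of $z_*$.
\end{enumerate}
For (b), note that \eqref{eq:dist} keeps $|d|$ below $300C_1\eta$, which is less than $r_1/\ell$.

\paragraph{Subdividing the Parameter Interval:}
The last step is polynomial approximation, as in the analytic versions of Yomdin's method \cite{Yomdin,BLY}. The function $\Gamma/(C_1\eta)$ is bounded by $e^{C\ell}$ on $D(I)$. Its Taylor polynomial $\Pi$ of some degree $N$, with $2\le N\le C\ell$, therefore approximates it within $1$ on the disc of half the radius.

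By (a), the class lies in $\{s\in I:|\Pi(s)|^2<9\}$. This set has at most $N+1$ components. On a component $I'$, iterating Markov's inequality gives
\[
|\Pi^{(j)}|\le3\bigl(2N^2/|I'|\bigr)^j .
\]
Cut $I'$ into $N^2$ equal intervals $I''$. Each $D(I'')$ lies in the disc of half the radius, and Taylor's formula gives $|\Pi|\le3e^4$ on it. Since $3e^4+1<200$, statement (b) applies throughout $D(I'')$. A further bounded subdivision makes the intervals tame up to the end of the block. This uses $C\ell^3$ intervals per class, and $C\ell^7$ in total. \qed

\subsection{Construction of the Canard}
\label{app:canard}

We prove Lemma~\ref{lem:canard}. Start at $z(0)=(-x_w,0)$, and let $F$ be the least nonnegative amplitude for which the solution reaches $x=0$ during $[0,T/2]$.

\paragraph{Location of the Amplitude:}
Fix a small $\eta>0$. For amplitudes at most $F_c-\eta$, apply Lemma~\ref{lem:stable} to the left well of the instantaneous potential $V(x)-f(t)x$. Its velocity and residual are $O(\eps)$, and $g'$ is bounded below there by a positive constant. The solution therefore stays within $O(\eps)$ of that well and does not reach $0$.

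Now take the amplitude $F_c+\eta$. The solution initially moves to the right. For $\tau\le\pi/2$, the quantity
\[
\tfrac12\dot x^2+V(x)-V(-x_w)-f\,(x+x_w)
\]
decreases from $0$ while $x>-x_w$, so $x$ cannot return to $-x_w$. During a time of order $1/\eps$ before $\tau=\pi/2$, we have $f-g(x)\ge\eta/2$ for all $x\le0$. The solution therefore reaches $0$ when $\eps$ is small.

Thus $F$ exists and tends to $F_c$. By minimality, $x\le0$ on $[0,T/2]$. At an interior zero we would have $\dot x=0$ and $\ddot x=f>0$, which is impossible. Hence $x(T/2)=0$.

\paragraph{Tracking the Slow Curve:}
Suppose that along a sequence $\eps\to0$, the distance $|z-(X,0)|$ first reaches a small fixed $\varrho$ at times $t_\eps$, with $\eps t_\eps\to\bar\tau$. Lemma~\ref{lem:stable}, applied as above, shows that $\bar\tau\ge\pi/2$. Along a subsequence, the solutions translated by $t_\eps$ converge to a solution $\bar z$ of the frozen equation at $\bar\tau$. Its distance from $(X(\bar\tau),0)$ is at most $\varrho$ for $t\le0$, with equality at $t=0$.

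The frozen energy decreases, so $\bar z$ tends to an equilibrium as $t\to-\infty$. Either $\bar z$ rests in the left well, or it emanates from $(X(\bar\tau),0)$. In the latter case it stays on one side of $X(\bar\tau)$, because its energy is lower.

On the right side the net force is positive up to the next well, so $\bar x$ becomes positive. If $\bar\tau=\pi$, it is already positive at negative times. Either way this contradicts $x\le0$ on $[0,T/2]$.

In the remaining cases, $\bar z(0)$ lies to the left of $X(\bar\tau)$ with lower energy. This requires $\bar\tau>\pi/2$. Let $x_b(t)$ be the instantaneous barrier, and put
\[
E=\tfrac12\dot x^2+V(x)-V(x_b)-f\,(x-x_b),\qquad \dot E=-k\dot x^2-\dot f\,(x-x_b).
\]
At $t_\eps$ we have $E<0$ and $x<x_b$. Afterwards $\dot f\le0$, so $\dot E\le0$ while $x<x_b$. Since $x=x_b$ would require $E\ge0$, we get $x(T/2)<x_b(T/2)=0$. This is again a contradiction. \qed

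\subsection{Slowly Varying Linear Equations}
\label{app:wkb}

We prove Lemma~\ref{lem:wkb}. Fix $\delta>0$. Cut the slow-time range into finitely many intervals, on each of which $p=\bar p+O(\delta^2)$ for a constant $\bar p$ and all small $\eps$. On each interval put $\omega=\max(\sqrt{|\bar p|},\delta)$ and $(\omega v,\dot v)=(r\cos\vartheta,-r\sin\vartheta)$. Then
\[
\dot r/r=-(\omega+p/\omega)\sin\vartheta\cos\vartheta,\qquad
\dot\vartheta=\omega\sin^2\vartheta-(p/\omega)\cos^2\vartheta .
\]
So $|\dot r/r|\le\sqrt{\bar p^+}+O(\delta)$. Also $\dot\vartheta=\sqrt{\bar p^-}+O(\delta)$, unless $p>0$ throughout the interval. In that case $v$ has at most one zero there, and the angle changes by a bounded amount. The changes of coordinates contribute amounts bounded independently of $\eps$. Letting $\eps\to0$ and then $\delta\to0$ proves (i) and (ii).

In (iii), the product $v\dot v$ is strictly increasing. So $y=\dot v/v$ is positive after the initial time and solves $\dot y=p-y^2$. For constant $p>0$, all positive solutions of this equation approach $\sqrt p$, uniformly in their initial values. Comparison with constant coefficients on short slow-time intervals gives $y=\sigma+o(1)$. \qed

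\end{document}
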